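# How many days can be pooled? Exact limits for spot correlation and other volatility functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax rate for the mean intraday curve of spot correlation, and of other nonlinear functions of the spot covariance, from $T$ days of $n$ returns. The result covers every $T$, every volatility roughness $H\le 1/2$ and every jump activity $\beta<2$. It gives a necessary and sufficient condition for inference to proceed as if the daily curves were observed. The main obstruction is a continuous martingale whose returns are exactly i.i.d. Gaussian although its variance fluctuates at the order $n^{-H/(2H+1)}$. It also rules out uniform $\sqrt n$-estimation of integrated nonlinear functionals under rough volatility. Under additional structure, a fixed-block correlation estimator raises the admissible number of days from $o(n)$ to $o(n^2)$, which is again sharp. Finally, we find the exact minimax rate for integrated volatility over the Jacod–Reiß class.

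## 1. Setting and results

### 1.1 The problem

On day $i=1,\dots,T$, the log-price $(Z_{i,t})_{t\in[0,1]}$ is a $d$-dimensional Itô semimartingale for a filtration $(\mathcal F_{i,t})$ with $\mathcal F_{i,1}\subset\mathcal F_{i+1,0}$. It has drift $a_{i,t}$ (with jumps truncated at size 1), spot covariance $c_{i,t}$ and jump compensator $F_{i,t}(dx)\,dt$. We observe
$$z_{i,l}=\sqrt n\,(Z_{i,l/n}-Z_{i,(l-1)/n}),\qquad l=1,\dots,n.$$
The sampling intervals are called *cells*. We often omit the day index.

Fix $L>1$ and let $\mathcal K=\{c:L^{-1}I\le c\le LI\}$. Let $g$ be $C^2$ on a neighbourhood of $\mathcal K$. We assume that $g$ is nonlinear in the following sense: for some $c_0$ in the interior of $\mathcal K$ and some $v\in\mathbb R^d$,
$$h(s)=g(c_0+s\,vv^\top)\quad\text{satisfies}\quad h''(0)\ne0 .$$
For correlation and regression beta, take $c_0=I$ and $v=(1,1)^\top$, which gives $h(s)=s/(1+s)$. When $d=1$, every non-affine $g$ qualifies. By moving $c_0$ along this line and shrinking $v$, we may also assume that $h'(0)\neq0$, $|v|\le1$, and $c_0+svv^\top\in\mathcal K$ for $|s|\le16$.

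Write $\gamma_i(t)=g(c_{i,t})$ and $\bar\gamma=T^{-1}\sum_i\gamma_i$. The norm of $L^2[0,1]$ is $\|\cdot\|$, and that of $L^p(\Omega)$ is $\|\cdot\|_p$. For $H\in(0,1/2]$ and $\beta\in[0,2)$, put
$$\theta=\frac{2H}{2H+1}\in[H,\tfrac12],\qquad \kappa=1-\frac\beta2 .$$
The class $\mathcal P(H,\beta)$ consists of the models satisfying the following conditions.

- **(A1)** $c_t\in\mathcal K$, $|a_t|\le L$ and $\int(|x|^\beta\wedge1)F_t(dx)\le L$.
- **(A2)** $\big\|E(|c_{i,t}-c_{i,s}|^2\mid\mathcal F_{i,0})\big\|_2\le L|t-s|^{2H}$.
- **(A3)** The curves $\gamma_i$ have strong mixing coefficient at most $Lj^{-2}$ at lag $j$. They have a common mean $r$, and $|r(t)-r(s)|\le L|t-s|^\theta$.

Condition (A2) allows rough volatility, volatility jumps, and any dependence between prices and volatility. For $H=1/2$ it implies the Hölder condition in (A3), up to the constant.

The target is $r$. Along a sequence $n\to\infty$, $T=T_n$, an estimator $\hat r$ has the *oracle property* on a class if
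$$\sup\ \sqrt T\,E\|\hat r-\bar\gamma\|\to0,$$
with the supremum taken over the class. Then $\sqrt T(\hat r-r)$ inherits every $L^2[0,1]$ limit theorem for the latent quantity $\sqrt T(\bar\gamma-r)$.

Constants $C$, and those implicit in $\asymp$, do not depend on $n$, $T$ or the model in the class. Throughout, $n$ is sufficiently large.

### 1.2 What was known

**Mean curves.** Joint infill and long-span inference was developed for volatility curves in [1] and for correlation in [4]. The latter paper explicitly leaves aside rough volatility and infinite-variation jumps. Guo, Jiang and Liu [5] prove $\sqrt T\|\hat r-\bar\gamma\|\to_P0$ for spot correlation. They assume $T\asymp n^{c}$ with $c<1$, Itô semimartingale volatility and finite-activity jumps. Their data have $T=2370$ and $n=390$, and their formal inference uses quarterly windows. I know of no earlier result determining how large $T$ may be.

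**Integrated functionals.** Jacod and Rosenbaum [7] estimate $\int_0^1g(c_t)dt$ at rate $n^{-1/2}$ when $c$ is an Itô semimartingale and $\beta<1$. Li and Liu [9] extend this to long-memory volatility. I know of no earlier minimax rate over rough classes such as (A2).

**Integrated volatility.** Let $\mathcal S^\beta_A$ be the class of scalar Itô semimartingales with $|a_t|+c_t+\int(|x|^\beta\wedge1)F_t(dx)\le A$. For $\beta>1$, Jacod and Reiß [6] proved the lower bound $(n\log n)^{-\kappa}$ and attained it on the Lévy subclass. On the full class, their upper bound for $\beta\ge1$ is $n^{-\kappa+\epsilon}$. Liu [10, Corollary 3.9] recently raised the lower bound to $n^{-\kappa}$, leaving the exact rate undetermined.

### 1.3 What is new

Define
$$\varepsilon_n=\begin{cases}n^{-\theta},&\kappa>\theta,\\ (\log n/n)^{\kappa},&H<\kappa\le\theta,\\ n^{-\kappa},&\kappa\le H.\end{cases}$$

**Theorem 1 (exact rates).** Let $H\in(0,1/2]$ and $\beta\in[0,2)$.

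(a) Uniformly in $T\ge1$,
$$\inf_{\hat r}\sup_{\mathcal P(H,\beta)}E\|\hat r-r\|\asymp T^{-1/2}+\varepsilon_n .$$
The same rate is minimax for the scalar $\int_0^1r$.

(b) An estimator with the oracle property on $\mathcal P(H,\beta)$ exists if and only if $T\varepsilon_n^2\to0$.

(c) From one day of data, under (A1)–(A2), the minimax mean absolute error for $\int_0^1g(c_t)dt$ is of order $\varepsilon_n$.

(d) The class contains two models, without drift or jumps, whose observations have the same law for every $T$. In one, $r$ is constant. In the other, $r$ is at distance $\asymp n^{-\theta}$ from the constants. Hence no test of flatness has power above its size against this alternative.

Thus, when $\kappa>\theta$, the threshold is $T=o(n^{4H/(2H+1)})$. This is $o(n)$ for $H=1/2$ and $o(n^{1/3})$ for $H=0.1$. By (c), neither quarticity nor integrated correlation can be estimated uniformly at rate $n^{-1/2}$ for any $H<1/2$.

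The term $n^{-\theta}$ comes from the following construction.

**Theorem 2 (invisible stochastic volatility).** There is $\delta_0>0$ such that, whenever $n^{-1/2}\le\delta\le\delta_0$, there is a continuous martingale $X$ on $[0,1]$ with $d\langle X\rangle_t=V_tdt$ and the following properties.

1. $(X_{l/n})_{l\le n}$ has exactly the law of a sampled standard Brownian motion.
2. $V$ is continuous, $V_0=V_1=1$ and $|V_t-1|\le C\delta$.
3. $\|V_t-V_s\|_p\le C_p\,\delta^2(n|t-s|)^{1/2}$ for every $p\ge2$.
4. $EV_t=1+O(\delta^2)$ and $E(V_t-1)^2=2\delta^2\sin^2(\pi t)+O(\delta^3)$, uniformly in $t$.

It is easy to hide an oscillation that averages out within each cell, but (A2) limits its size to $n^{-H}$. The fluctuation in Theorem 2 persists for about $\delta^{-2}$ cells and may have size $n^{-H/(2H+1)}$. Such persistence would normally correlate the squared returns. Here volatility reacts to the size of each return in a way that cancels all serial dependence.

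The next condition restricts such reactions.

**(S)** For each interval $[s,s+\Delta]$ within a day, there is an event of $\mathcal F_s$-conditional probability at most $L\Delta$ outside which $dZ=a^*dt+\sigma dW$ and $c=\sigma\sigma^\top$ on that interval. Here $W$ is a Brownian motion of fixed dimension, $a^*$ and $\sigma$ are adapted, $|a^*|\le L$, $\sigma\sigma^\top\in\mathcal K$, and
$$\sigma_t=\sigma_s+P_t+I_t+Q_t,\qquad I_t=\int_s^tK(t,u)\,dW_u .$$
The functions $P$ and $K$ are $\mathcal F_s$-measurable, and
$$\|a^*_t-a^*_s\|_8+\|P_t\|_8+\|I_t\|_8\le L\Delta^H,\qquad\|Q_t\|_8\le L\Delta^{2H}.$$

The expansion of $\sigma$ holds in two standard cases.

- With $H=1/2$, it holds when $\sigma$ is an Itô process whose coefficients are bounded in $L^8$ and whose diffusion coefficient is $\frac12$-Hölder in $L^8$. Freeze that coefficient at time $s$.
- It holds when $\sigma_t=\Lambda(t,Y_t)$, where $\Lambda$ has two bounded derivatives and $Y$ is a Gaussian moving average of $W$ that is $H$-Hölder in $L^2$. Apply Taylor's formula. This covers rough models with ordinary leverage.

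Let $\mathcal Q(H)$ be the subclass of $\mathcal P(H,0)$ on which (S) holds and $|r(t)-r(s)|\le L|t-s|^{2H}$.

**Theorem 3 (beyond $T=o(n)$).** Let $d=2$, let $g$ be correlation, and let $10$ divide $n$. The minimax rate for $r$ on $\mathcal Q(H)$ is $T^{-1/2}+n^{-2H}$. It is attained with blocks of ten returns, without truncation and without knowing $H$. The oracle property is attainable if and only if $T=o(n^{4H})$. For $H=1/2$, this is $T=o(n^2)$.

**Theorem 4 (the Jacod–Reiß class).** For $\beta\in[1,2)$ and $A>0$, the minimax rate for $\int_0^1c_tdt$ over $\mathcal S_A^\beta$ is
$$(\log n/n)^{1-\beta/2},$$
both in mean absolute error and in probability. It is attained by realized variance truncated at a multiple of $\sqrt{\log n/n}$.

The logarithm therefore slows estimation on the full class, whereas it speeds it up on the Lévy subclass. In particular, $n^{-1/2}$ is unattainable at $\beta=1$, although the jumps are summable.

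## 2. An embedding lemma

In Sections 2–4, time is measured in cells and runs over $[0,n]$. The process $n^{-1/2}X_{nt}$, with variance $V_{nt}$, gives the model on $[0,1]$. Let $\phi$ be the standard normal density.

We use Bass's embedding [3], with a time change that prescribes the initial volatility.

**Lemma 5.** Let $W$ be an $(\mathcal F_t)$-Brownian motion on $[0,1]$. Let $f$ be an $\mathcal F_0$-measurable odd $C^2$ function with $0<f'\le2$ and with $f''$ of at most exponential growth. Let $\lambda\in[0,2]$ be $\mathcal F_0$-measurable. Put $\mu=\int f'\phi$ and
$$w_t=\{1+(\lambda^2-1)(1-t)(1-3t)\}^{1/2},\quad G=\int_0^1w\,dW,\quad M_t=E[f'(G)\mid\mathcal F_t].$$
Then $G$ is standard normal and independent of $\mathcal F_0$, and $f(G)=\int_0^1w_tM_t\,dW_t$. The variance $V=w^2M^2$ is continuous, lies in $[0,16]$, and runs from $\lambda^2\mu^2$ to $f'(G)^2$. For $p\ge2$,
$$\|V_t-V_s\|_p\le C_p\big(\|\lambda-1\|_p+\|f''(G)\|_p\big)|t-s|^{1/2}.\tag{1}$$

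*Proof.* The polynomial $(1-t)(1-3t)$ has range $[-1/3,1]$ and integral zero. Hence $0\le w^2\le4$ and $\int w^2=1$, which gives the claim about $G$. Since $f$ is odd, $E[f(G)\mid\mathcal F_0]=0$. The Clark–Ocone formula, applied conditionally on $\mathcal F_0$, gives the representation of $f(G)$ and
$$M_t=\mu+\int_0^tE[f''(G)\mid\mathcal F_u]\,w_u\,dW_u.\tag{2}$$
The Burkholder–Davis–Gundy inequality and $|w_t^2-w_s^2|\le C|\lambda-1||t-s|$ give (1). ∎

We *chain* the lemma over consecutive cells, with functions $f_l$, by choosing
$$\lambda_1=1,\qquad\lambda_l=f'_{l-1}(G_{l-1})/\mu_l .$$
Provided $\lambda_l\le2$, this produces a continuous martingale with returns $f_l(G_l)$ and a variance process that is continuous across cells.

## 3. Proof of Theorem 2

**Step 1: a measure-preserving flow.** Fix an odd $\chi\in C_c^\infty(\mathbb R)$ with $\chi(y)=y$ on $[-1,1]$. On $(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, consider
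$$\dot u=\{y\chi(y)-\delta\chi'(y)\}\sin u,\qquad\dot y=\delta\chi(y)\cos u.\tag{3}$$
With $\omega=e^{-y^2/(2\delta)}$, we have
$$\partial_u(\omega\dot u)+\partial_y(\omega\dot y)=\omega\cos u\,\{y\chi-\delta\chi'+\delta\chi'-y\chi\}=0 .$$
So the flow preserves the law $\mathrm{Uniform}\otimes N(0,\delta)$.

Write the flow at time $b\in[0,1]$ as $(u,y)\mapsto(u+B,\ y+\delta A)$, where
$$A=\int_0^b\chi(y_s)\cos u_s\,ds,\qquad B=\int_0^b\dot u_s\,ds .$$
These functions are jointly smooth in $(\delta,b,u,y)$, including at $\delta=0$. They vanish for $y$ outside the support of $\chi$. Their derivatives are therefore bounded uniformly over $\delta,b\in[0,1]$.

System (3) is invariant under $y\mapsto-y$, so $A$ is odd in $y$. At $\delta=0$ and $y=0$ we have $A_y=b\cos u$. Consequently
$$A_y=b\cos u+O(\delta+y^2),\qquad A_{yy}=O(|y|).\tag{4}$$
Along the flow, $|y_s-y|\le C\delta|y|$ and $|u_s-u|\le C(\delta+y^2)$. Also $y\chi(y)=y^2+O(y^4)$ and $\chi'(y)=1+O(y^2)$ on all of $\mathbb R$. Hence
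$$B=b\,(y^2-\delta)\sin u+O(\delta^2+y^4).\tag{5}$$

**Step 2: the returns.** Let $U_0$ be uniform on the circle, and let each $G_l$ be standard normal and independent of the past. Put $b_l=\sin\{\pi(l-1)/(n-1)\}$. Define $(U_l,\sqrt\delta R_l)$ as the image of $(U_{l-1},\sqrt\delta G_l)$ under the flow at time $b_l$.

Suppose $U_{l-1}$ is uniform and independent of $R_1,\dots,R_{l-1}$. Conditionally on these returns, the input pair has the invariant product law, so the output pair has it too. By induction, $R_1,\dots,R_l$ are i.i.d. $N(0,1)$, and $U_l$ is uniform and independent of them.

We have $R_l=f_l(G_l)$ for the odd function $f_l(x)=x+\sqrt\delta A(U_{l-1},\sqrt\delta x)$, with $b=b_l$. Put $S_l=\delta b_l\cos U_{l-1}$. By (4),
$$|f_l'-1|\le C\delta,\quad|f_l'(x)-1-S_l|\le C\delta^2(1+x^2),\quad|f_l''(x)|\le C\delta^2|x|.\tag{6}$$
By (5), the increments of the angle are
$$U_l-U_{l-1}=\delta b_l(G_l^2-1)\sin U_{l-1}+O\big(\delta^2(1+G_l^4)\big).$$
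The leading terms are martingale differences. Burkholder's inequality gives
$$\|\cos U_{l+j}-\cos U_l\|_p\le C_p\min(1,\delta\sqrt j+\delta^2j)\le C_p\delta\sqrt j .$$
Since $|b_{l+j}-b_l|\le Cj/n\le C\delta\sqrt j$, it follows that
$$\|S_{l+j}-S_l\|_p\le C_p\delta^2\sqrt j.\tag{7}$$

**Step 3: continuous time.** Generate the $G_l$ recursively by chaining Lemma 5 with these $f_l$. By (6), $|\lambda_l-1|\le C\delta$, so the lemma applies for small $\delta_0$. The returns are the $R_l$, which proves property 1. Property 2 follows from (6) and $b_1=b_n=0$.

By (6) and (7), $\|\lambda_l-1\|_p+\|f_l''(G_l)\|_p\le C_p\delta^2$. So (1) gives $\|V_t-V_s\|_p\le C_p\delta^2|t-s|^{1/2}$ within a cell. By continuity, the bound holds whenever $|t-s|\le1$. Comparing with $V_l=f_l'(G_l)^2$ yields
$$\|V_t-1-2S_l\|_p\le C_p\delta^2,\qquad t\in[l-1,l].\tag{8}$$
Equations (7) and (8) handle $|t-s|>1$, which proves property 3. Finally, $ES_l=0$ and $ES_l^2=\delta^2b_l^2/2$, so (8) gives property 4. ∎

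## 4. Two ways to hide jumps

The first construction replaces jumps by a continuous martingale of bounded variance.

**Lemma 6.** Let $\beta\in[1,2)$, fix $0<\epsilon<\kappa/10$, and put $\eta=n^{-\kappa+5\epsilon}$. There are two martingales on $[0,1]$ whose sampled paths have the same law, as follows.

- The first has spot variance 1 and symmetric jumps with $\int|x|^\beta F_t(dx)\le\epsilon$.
- The second is continuous, with variance $V\in[0,16]$ satisfying
$$E\int_0^1V_tdt-1\asymp(\log n/n)^\kappa,\qquad\operatorname{Var}\int_0^1V_tdt\le C/n .$$
Moreover $\|V_t-1\|_2\le C\eta$, and with $\tau=\min(1,n|t-s|)$,
$$\|V_t-V_s\|_2\le C\eta\sqrt\tau,\qquad|EV_t-EV_s|\le C\eta^2\tau .$$

*Proof.* Work in cell units and put $\alpha=\sqrt{\epsilon\log n}$. The first model is a Brownian motion plus independent jumps $\pm\alpha$ with fair signs. In each cell, jumps arrive at rate $\epsilon\alpha^{-\beta}n^{-\kappa}$ until the first one occurs. After rescaling, $\int|x|^\beta F_t\le\epsilon$. The returns are i.i.d. with density
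$$\psi(x)=(1-p)\phi(x)+\tfrac p2\{\phi(x-\alpha)+\phi(x+\alpha)\},\qquad p\asymp\alpha^{-\beta}n^{-\kappa}.$$
Let $\bar\Phi$ and $\bar\Psi$ be the survival functions of $\phi$ and $\psi$. Define the smooth, odd, increasing function $f$ by $\bar\Psi(f(z))=\bar\Phi(z)$. Take $z\ge0$ and write $x=f(z)$. Since $\bar\Psi\ge\bar\Phi$ on $[0,\infty)$, we have $x\ge z$.

*We first show that $f'\le2$.* The hazard rate $q=\phi/\bar\Phi$ is increasing. Also $q(y)/y$ is decreasing for $y>0$, because
$$y/q(y)=\int_0^\infty e^{-s-s^2/(2y^2)}ds.$$
With $q_\psi=\psi/\bar\Psi$, we have $f'(z)=q(z)/q_\psi(x)\le q(x)/q_\psi(x)$. There are two cases.

- If $x\ge2\alpha$, then $q_\psi(x)$ is a weighted average of $q(x)$ and $q(x\pm\alpha)$. Each of these is at least $q(x/2)\ge q(x)/2$.
- If $x\le2\alpha$, then $p\le\bar\Phi(2\alpha)/4$ for large $n$, because $2\epsilon<\kappa$. Thus $\psi(x)\ge\frac34\phi(x)$ and $\bar\Psi(x)\le\frac54\bar\Phi(x)$. Again $q_\psi(x)\ge q(x)/2$.

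Hence $f'\le2$ and $x\le2z$.

*Next we bound $f'-1$ and $f''$.* We have
$$(x-z)\phi(x)\le\bar\Phi(z)-\bar\Phi(x)\le p\,\bar\Phi(x-\alpha)\le p\,e^{-x^2/2+\alpha x},$$
so $x-z\le3pe^{2\alpha z}$. Furthermore,
$$\log f'(z)=\tfrac12(x^2-z^2)-\log\{1-p+pe^{-\alpha^2/2}\cosh(\alpha x)\}.$$
This identity and its derivative give $|f'(z)-1|+|f''(z)|\le Cp(\alpha+z^2)e^{2\alpha z}$. Therefore, for standard normal $G$,
$$\|f'(G)-1\|_2+\|f''(G)\|_2\le Cpe^{5\alpha^2}\le C\eta.\tag{9}$$

*The second model* is obtained by chaining Lemma 5 with $f_l=f$. This is allowed because $\mu=E[Gf(G)]\ge1$, so that $\lambda_l\le2$. The returns $f(G_l)$ are i.i.d. with density $\psi$.

The integral of $V$ over cell $l$ is bounded and has mean $Ef(G)^2=1+p\alpha^2$. It is independent of $\mathcal F_{l-2}$, since it is a function of $G_{l-1}$ and the Brownian increments in cell $l$. As $p\alpha^2\asymp(\log n/n)^\kappa$, the first two claims follow. The two $L^2$ bounds follow from (1) and (9).

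Within cell $l$,
$$EV_t=\mu^2Ew_t^2+E\big[w_t^2\,E\{(M_t-\mu)^2\mid\mathcal F_{l-1}\}\big].$$
The first term is $C\eta^2$-Lipschitz, since $0\le E\lambda_l^2-1\le\operatorname{Var}f'(G)$. The second is $C\eta^2$-Lipschitz by (2) and (9). Finally, $EV_l$ is the same for all integers $l\ge1$. This gives the last bound. ∎

The second construction keeps both variances constant. Such a pair, based on jumps that react to the price, is due to Liu [10]. We give a short proof for completeness.

**Lemma 7.** Let $0<\eta\le1/2$. There is a martingale on $[0,1]$ with spot variance 1 whose sampled path has the law of a sampled Brownian motion of variance $1+\eta$. Its jumps satisfy $\int|x|^\beta F_t\le C\eta n^\kappa$ and $\int x^2F_t\le C\eta$.

*Proof.* We describe one unit cell and repeat it independently. Let $\phi_t$ be the $N(0,t)$ density. For $t\in[1/2,1]$, the difference $\phi_t-\phi_{t+\eta}$ is positive exactly on an interval $(-x_t,x_t)$, where $x_t^2\le2$. Its positive and negative parts have the same mass, which is $\asymp\eta$.

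Let $\xi_t$ be the absolute value of a draw from the normalized negative part. Then $\xi_t\ge x_t$. Comparing the second moments of the two parts gives $E\xi_t^2\le C$.

Run a Brownian motion $W$, and let $\tau$ be independent and uniform on $[1/2,3/2]$. If $\tau=t\le1$ and $W_t=x$, jump with probability
$$2\big(1-\phi_{t+\eta}(x)/\phi_t(x)\big)_+\le2\eta .$$
The new position is $\pm\xi_t$, with the plus sign chosen with probability $(1+x/E\xi_t)/2$. This is a valid probability because a jump requires $|x|<x_t$. Afterwards, continue with the increments of $W$.

The jump has mean zero, and the hazard rate of $\tau$ on $[0,1]$ is at most 2. The compensator bounds follow after rescaling.

Given $\tau=t\le1$, symmetry shows that the density just after time $t$ is $2\phi_{t+\eta}-\phi_t$. The density at time 1 is then $2\phi_{1+\eta}-\phi_1$. Given $\tau>1$, it is $\phi_1$. The average of the two is $\phi_{1+\eta}$. ∎

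## 5. Lower bounds in Theorem 1

Given a scalar martingale $X$ with spot variance $V\in[0,16]$, set
$$Z=vX+(c_0-vv^\top)^{1/2}W',$$
where $W'$ is an independent Brownian motion. Use independent copies on different days. Then $c_t=c_0+(V_t-1)vv^\top\in\mathcal K$ and $r(t)=Eh(V_t-1)$.

Call two models *twins* if their observations have the same law. An integrable estimator has the same expectation under twins. By Jensen's inequality, twins with
$$\Big|\int r_1-\int r_0\Big|\ge C^{-1}\varepsilon_n\tag{10}$$
force a worst-case mean error of at least $\varepsilon_n/(2C)$ for each of the targets $r$, $\int r$, $\bar\gamma$ and $\int\gamma_1$. This gives the term $\varepsilon_n$ in (a), necessity in (b), and the lower bound in (c). We now construct such twins in each regime.

**Case $\kappa>\theta$.** Compare Brownian motion with the martingale of Theorem 2, taking $\delta=\epsilon n^{-H/(2H+1)}$ for a small fixed $\epsilon$. By properties 2 and 3,
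$$\|V_t-V_s\|_4\le C\delta\min(1,\delta^2n|t-s|)^{1/2}\le C\delta(\delta^2n|t-s|)^H=C\epsilon^{1+2H}|t-s|^H .$$
This gives (A2). By properties 3 and 4,
$$|r(t)-r(s)|\le C\delta^2\min(1,n|t-s|)^{1/2}\le C\epsilon^2|t-s|^\theta,$$
which gives (A3).

By property 1 and the Itô isometry, $EV_t$ averages to exactly 1 on each cell. Taylor's formula and property 4 then give, uniformly in $l$,
$$n\int_{(l-1)/n}^{l/n}r(t)dt=h(0)+h''(0)\,\delta^2\sin^2(\pi l/n)+o(\delta^2).$$
Since $\delta^2\asymp n^{-\theta}$, (10) follows. These twins belong to $\mathcal P(H,\beta)$ for every $\beta$. Averaging over cells is a contraction in $L^2$ that fixes constants, so they also prove (d).

**Case $H<\kappa\le\theta$.** Use Lemma 6, with $\epsilon$ also satisfying $5\epsilon<\kappa-H$. Then $\eta=o(n^{-H})$, which gives (A2). The function $h_2(s)=h(s)-h(0)-h'(0)s$ satisfies $|h_2'(s)|\le C|s|$. Lemma 6 and the Cauchy–Schwarz inequality therefore give
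$$|r(t)-r(s)|\le C\eta^2\min(1,n|t-s|)^{1/2}.$$
Since $\eta^2=o(n^{-\theta})$, (A3) holds. Finally,
$$\int r-h(0)=h'(0)\Big(E\int V-1\Big)+O(\eta^2),$$
and $\eta^2=o(n^{-\kappa})$. This proves (10).

**Case $\kappa\le H$.** Use Lemma 7 with $\eta=\epsilon n^{-\kappa}$ and $\epsilon$ small. The drift characteristic of the jump model is bounded by $\int x^2F_t\le C\eta$, so (A1) holds. The two mean curves are the constants $h(0)$ and $h(\eta)$, which gives (10).

**The term $T^{-1/2}$.** Fix $s_0\in(0,1]$ with $h(s_0)\ne h(0)$. Let $V$ be constant within each day and equal to $1$ or $1+s_0$. Give the second value probability $1/2$ in one model and $1/2+1/(4\sqrt T)$ in another. The Kullback–Leibler divergence over $T$ days is at most $1/4$, and the means differ by order $T^{-1/2}$. Le Cam's two-point inequality finishes the proof. ∎

**Remark (the assumptions of [5]).** Theorem 2 does not give uniformly bounded Itô coefficients for the volatility. However, $T=o(n)$ is also necessary for a uniform result under the exact assumptions of [5], because they allow irregular drift.

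To see this, on cell $l$ let
$$dX=dW^1,\qquad dY=\sqrt n\,(W^1_t-W^1_{(l-1)/n})\,dt+dW^2.$$
The spot covariance is $I$, and the drift has uniformly bounded exponential moments. The normalized returns are i.i.d. Gaussian, with variances $1$ and $1+1/(3n)$ and covariance $1/(2\sqrt n)$. So this model has zero spot correlation and is a twin of a Brownian motion with correlation $\asymp n^{-1/2}$.

## 6. Upper bounds in Theorem 1

Write $E_{l-1}$ for conditional expectation at the start of cell $l$, and $\langle f\rangle_l$ for the average of $f$ over that cell. Note that $n^{-1/2}\le n^{-\theta}\le\varepsilon_n$.

### 6.1 One return

We use either truncated squares [11] or cosines [8].

**Lemma 8.** Assume only that $|a_t|$, $|c_t|$ and $\int(|x|^\beta\wedge1)F_t$ are bounded by a constant. Let $u=K_0\sqrt{\log n}$ with $K_0$ large, and let $Y_l=z_lz_l^\top1\{|z_l|\le u\}$. Then
$$E_{l-1}|Y_l|^2\le C,\qquad|E_{l-1}(Y_l-\langle c\rangle_l)|\le Cj_n,\qquad j_n=n^{-1/2}+(\log n/n)^\kappa .$$

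*Proof.* Put $\bar u=u/\sqrt n\le1$. Let $J$ be the event that the cell contains a jump larger than $\bar u$. Then $u^2E_{l-1}1_J\le C\bar u^{2-\beta}\le Cj_n$.

Outside $J$, the return equals $z'=x+b+y$. Here $x$ is the normalized continuous martingale increment, $y$ comes from the compensated jumps of size at most $\bar u$, and $b$ is the remaining drift. We have
$$|b|\le Cn^{-1/2}(1+\bar u^{1-\beta})\le Cj_n,\qquad E_{l-1}|y|^2\le C\bar u^{2-\beta}\le Cj_n .$$
Orthogonality of $x$ and $y$ gives $E_{l-1}(z'z'^\top-\langle c\rangle_l)=O(j_n)$. Pointwise,
$$|Y_l-z'z'^\top|\le2u^21_J+4|x+b|^21\{|x+b|>u/2\}+4|y|^2,$$
$$|Y_l|^2\le u^41_J+16|x+b|^4+4u^2|y|^2 .$$
The variable $x$ is conditionally sub-Gaussian, so the tail term has conditional mean $O(1/n)$ for large $K_0$. Since $u^2j_n\le C$, both claims follow. ∎

If $\kappa>H$, we use this $Y_l$ and put $m(c)=c$.

If $\kappa\le H$, let $\omega$ range over the vectors $e_j$ and $e_j+e_k$ with $j<k$, and put
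$$Y_l=(\cos(\omega^\top z_l))_\omega,\qquad m(c)=(e^{-\omega^\top c\,\omega/2})_\omega .$$

In both cases, $B_l=E_{l-1}(Y_l-\langle m(c)\rangle_l)$ is bounded and
$$\big\|E(|B_l|^2\mid\mathcal F_0)\big\|_2\le C\varepsilon_n^2.\tag{11}$$
In the first case this is Lemma 8. In the second, let $s$ be the start of the cell and apply Itô's formula to the bounded process
$$\exp\{\mathrm i\sqrt n\,\omega^\top(Z_t-Z_s)+n(t-s)\,\omega^\top c_s\omega/2\}.$$
Since $\beta\ge1$ in this case, its drift is at most $C(n^{\beta/2}+n|c_t-c_s|)$ in modulus. Thus
$$|B_l|\le Cn^{-\kappa}+CE_{l-1}\langle|c-c_s|\rangle_l,$$
and (11) follows from (A2) and $\kappa\le H$.

### 6.2 One day

In both cases $m$ is a diffeomorphism onto an open set. Hence $g=\tilde g\circ m$ on $\mathcal K$ for some compactly supported $C^2$ function $\tilde g$.

Let $k=\lceil n^\theta\rceil$. Let $\hat m_l$ be the average of the preceding $\min(k,l-1)$ values of $Y$, with $\hat m_1=0$. We use the standard one-step correction
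$$\zeta_l=\tilde g(\hat m_l)+\nabla\tilde g(\hat m_l)\cdot(Y_l-\hat m_l).$$

For $l\ge2$ and $t$ in cell $l$, the error $\hat m_l-m(c_t)$ is the sum of three averages. They involve martingale differences, the terms $B_j$, and increments of $m(c)$ over times at most $(k+1)/n$. So, for every $l$,
$$\big\|E(|\hat m_l-m(c_t)|^2\mid\mathcal F_0)\big\|_2\le C\{k^{-1}+l^{-1}+\varepsilon_n^2+(k/n)^{2H}\}\le C(\varepsilon_n+l^{-1}).$$

Write $\zeta_l=\langle\gamma\rangle_l+D_l+\mathcal R_l$, where
$$D_l=\nabla\tilde g(\hat m_l)\cdot(Y_l-\langle m(c)\rangle_l-B_l).$$
The $D_l$ are martingale differences with bounded variance. The remainder $\mathcal R_l$ is bounded. By Taylor's formula it also satisfies $|\mathcal R_l|\le C|B_l|+C\langle|\hat m_l-m(c)|^2\rangle_l$. Hence
$$\big\|E(|\mathcal R_l|\mid\mathcal F_0)\big\|_2+E\mathcal R_l^2\le C(\varepsilon_n+l^{-1}).\tag{12}$$
It follows that $E|n^{-1}\sum_l\zeta_l-\int\gamma|\le C\varepsilon_n$, which proves (c).

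### 6.3 Pooling days

**Lemma 9.** Assume (A1)–(A3), and suppose $|r(t)-r(s)|\le L|t-s|^\nu$. Divide the day into $N$ equal intervals. Suppose the step functions $\zeta_i$ have values $\langle\gamma_i\rangle_l+D_{i,l}+\mathcal R_{i,l}$ on these intervals. Here the $D_{i,l}$ are martingale differences in chronological order with bounded variance, and the $\mathcal R_{i,l}$ are $\mathcal F_{i,1}$-measurable. Suppose that, for some $\varepsilon$ with $N^{-\nu}\le\varepsilon\le1$,
$$\frac1N\sum_l\|E(\mathcal R_{i,l}\mid\mathcal F_{i,0})\|_2^2\le C\varepsilon^2,\qquad\frac1N\sum_lE\mathcal R_{i,l}^2\le C\varepsilon .$$
For $1\le M\le N$, let $\Pi$ average over groups of between $M$ and $2M$ consecutive intervals, and put $\hat r=T^{-1}\sum_i\Pi\zeta_i$. Then
$$E\|\hat r-\bar\gamma\|\le\frac C{\sqrt T}\Big\{M^{-1/2}+\varepsilon^{1/2}+(M/N)^{H/2}\Big\}+C\{\varepsilon+(M/N)^\nu\}.$$
In particular, $M=1$ gives $E\|\hat r-r\|\le C(T^{-1/2}+\varepsilon)$. If $T\varepsilon^2\to0$, a suitable $M$ gives the oracle property.

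*Proof.* With bars denoting averages over days,
$$\hat r-\bar\gamma=\Pi\bar D+\Pi\bar{\mathcal R}-(I-\Pi)r-(I-\Pi)(\bar\gamma-r).$$
Orthogonality gives $E\|\Pi\bar D\|^2\le C/(TM)$. As in [5], centre each $\mathcal R_{i,l}$ at its $\mathcal F_{i,0}$-conditional mean. The centred terms are orthogonal across days, so $E\|\bar{\mathcal R}\|^2\le C(\varepsilon/T+\varepsilon^2)$. The third term has norm at most $C(M/N)^\nu$.

At each $t$, the variables $(I-\Pi)(\gamma_i-r)(t)$ are centred and bounded. By (A2) their variance is at most $C(M/N)^{2H}$. By the mixing inequality, their covariance at lag $j$ is at most $C\min\{(M/N)^{2H},j^{-2}\}$ in absolute value. Summing over lags bounds the mean squared norm of the last term by $C(M/N)^H/T$.

Mixing also gives $E\|\bar\gamma-r\|^2\le C/T$, which proves the claim for $M=1$. If $T\varepsilon^2\to0$, let $M\to\infty$ so slowly that $\sqrt T(M/N)^\nu\to0$. ∎

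By (12), the lemma applies with $N=n$, $\nu=\theta$ and $\varepsilon=\varepsilon_n$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

**The estimator.** For nonzero $x,y\in\mathbb R^{10}$, put $\varrho=x^\top y/(|x||y|)$ and
$$\Psi(x,y)=\varrho\;{}_2F_1(\tfrac12,\tfrac12;\tfrac92;1-\varrho^2).$$
Put $\Psi=0$ if either vector is zero. Olkin and Pratt [12] proved that, for ten i.i.d. centred nondegenerate bivariate normal pairs, $E\Psi$ equals their correlation exactly.

Divide each day into $N=n/10$ blocks. On each block, let $\zeta$ be $\Psi$ applied to its ten pairs of returns.

The coefficients of the hypergeometric series are $O(j^{-9/2})$, so its sum is $C^2$ on $[0,1]$. Write $z=(x,y)$ and $\ell(z)=\min(|x|,|y|)$. Since $\Psi$ is homogeneous of degree zero in each vector, $|\nabla^j\Psi|\le C\ell^{-j}$ for $j=0,1,2$. Hence, for every perturbation $e$,
$$|\Psi(z+e)-\Psi(z)-\nabla\Psi(z)\cdot e|\le C|e|^2/\ell(z)^2.\tag{13}$$
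For $|e|\le\ell(z)/2$ this is Taylor's formula. Otherwise it follows by bounding the three terms separately.

**The bias.** Fix a block $[s,s+\Delta]$ with $\Delta=10/n$, and write $E_s=E(\cdot\mid\mathcal F_s)$. We claim that
$$\Big\|E_s\Big(\zeta-\Delta^{-1}\int_s^{s+\Delta}\gamma(t)dt\Big)\Big\|_2\le Cn^{-2H}.\tag{14}$$
Both $\Psi$ and $g$ are bounded, so the exceptional event in (S) contributes $O(1/n)$. We may therefore work with the continuous process in (S).

Its normalized returns are $z_j+e_j$ for $j=1,\dots,10$, where now $z_j=\sigma_s\xi_j$ and the $\xi_j$ are the normalized increments of $W$. With integrals taken over cell $j$,
$$e_j=n^{-1/2}a_s^*+\sqrt n\int I_t\,dW_t+\sqrt n\int P_t\,dW_t+e_j'.$$
By (S), $\|e\|_8\le Cn^{-H}$ and $\|e'\|_8\le Cn^{-2H}$. Also $E_s\,\ell(z)^{-8}\le C$, because the two Gaussian vectors have dimension $10>8$. By Hölder's inequality, the remainder in (13) and $\nabla\Psi(z)\cdot e'$ are both $O(n^{-2H})$ in $L^2$.

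We now use a parity argument, as in [2]. Reverse the sign of the increments of $W$ after time $s$. This changes the sign of $\nabla\Psi(z)$ and leaves the first two terms of $e_j$ unchanged. Those terms therefore contribute zero to $E_s[\nabla\Psi(z)\cdot e]$.

For the third term, let $P_j$ be the average of $P$ on cell $j$, and let $\bar P$ be its average on the block. Conditioning on $\mathcal F_s$ and $\xi$ replaces $\sqrt n\int P\,dW$ by $P_j\xi_j$. By exchangeability, $E_s[\nabla_j\Psi(z)\xi_j^\top]$ does not depend on $j$, so each $P_j$ may be replaced by $\bar P$.

Put $\Gamma(\sigma)=g(\sigma\sigma^\top)$. Exact unbiasedness gives $E_s\Psi(z)=\Gamma(\sigma_s)$ and
$$\sum_jE_s[\nabla_j\Psi(z)\cdot\bar P\xi_j]=\frac d{du}\Big|_{u=0}E_s\Psi\big((\sigma_s+u\bar P)\xi\big)=D\Gamma(\sigma_s)[\bar P].$$
Differentiation under the expectation is justified by (13). Thus, in $L^2$,
$$E_s\zeta=\Gamma(\sigma_s)+D\Gamma(\sigma_s)[\bar P]+O(n^{-2H}).$$
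On the other hand, Taylor's formula and (S) give, in $L^2$,
$$E_s\Gamma(\sigma_t)=\Gamma(\sigma_s)+D\Gamma(\sigma_s)[P_t]+O(n^{-2H}).$$
Averaging over $t$ proves (14).

Apply Lemma 9 with $\nu=2H$ and $\varepsilon=N^{-2H}$, taking $\mathcal R$ to be the conditional mean in (14). This gives the upper bound and the sufficiency of $T=o(n^{4H})$.

**Sharpness.** In the construction of Section 5, take
$$V_t=1+\delta\xi\sin(2\pi nt),\qquad\delta=\epsilon n^{-H},$$
where $\xi$ is a fair sign drawn at the open. This model is a twin of Brownian motion. Since $|V_t-V_s|\le C\epsilon|t-s|^H$, conditions (A2) and (S) hold for small $\epsilon$, with $I=Q=0$.

Averaging over $\xi$ removes the linear term of $h$. Hence
$$|r(t)-r(s)|\le C\delta^2\min(1,n|t-s|)\le C\epsilon^2|t-s|^{2H}$$
and $\int r-h(0)=h''(0)\delta^2/4+o(\delta^2)$. The twin argument now applies with $n^{-2H}$ in place of $\varepsilon_n$. The models used for the term $T^{-1/2}$ also lie in $\mathcal Q(H)$. ∎

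The threshold $n^2$ remains sharp if one admits only Itô volatility with bounded coefficients. Indeed, the Lipschitz variance $V_t=1+\epsilon n^{-1}\sin(2\pi nt)$ gives a twin of Brownian motion with $\|r-h(0)\|\asymp1/n$.

## 8. Proof of Theorem 4

Take $Y_l$ from Lemma 8. That lemma and martingale orthogonality give, uniformly on $\mathcal S_A^\beta$,
$$E\Big|n^{-1}\sum_lY_l-\int_0^1c_tdt\Big|\le C(n^{-1/2}+j_n)\le C(\log n/n)^\kappa,$$
because $\kappa\le1/2$.

For the lower bound, take the twins of Lemma 6 and put $d_n=E\int V-1\asymp(\log n/n)^\kappa$. In the first model the integrated volatility is 1. In the second it is $1+d_n+O_P(n^{-1/2})$. Here $n^{-1/2}=o(d_n)$, including at $\beta=1$.

For any estimator $\hat C$, the event $\{\hat C\le1+d_n/2\}$ has the same probability in both models. So in one of them the error exceeds $d_n/4$ with probability at least $1/2-o(1)$. Multiplying both processes by a small constant places them in $\mathcal S^\beta_A$. ∎

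## 9. Scope

All results concern synchronous observations without microstructure noise, as in [5]. The upper bounds assume bounded characteristics, whereas [5] uses moment conditions. The estimator of Theorem 1 is tuned using $H$, $\beta$ and $L$. The lower bounds are minimax statements: as in [6] and [10], the twins depend on $n$. They limit what can be guaranteed over a class, and do not assert that every fixed model is equally hard.

## References

1. T. G. Andersen, T. Su, V. Todorov and Z. Zhang (2024). Intraday periodic volatility curves. *J. Amer. Statist. Assoc.* 119.
2. O. E. Barndorff-Nielsen, S. E. Graversen, J. Jacod, M. Podolskij and N. Shephard (2006). A central limit theorem for realised power and bipower variations of continuous semimartingales. In *From Stochastic Calculus to Mathematical Finance*, Springer.
3. R. F. Bass (1983). Skorokhod imbedding via stochastic integrals. *Séminaire de Probabilités XVII*, 221–224.
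4. K. Christensen, U. Hounyo and Z. Liu (2026). A nonparametric test for diurnal variation in spot correlation processes. *Quantitative Economics* 17, 1143–1202.
5. A. Guo, Y. Jiang and Z. Liu (2026). Functional inference for the mean curve of intraday spot correlation. arXiv:2610.31208.
6. J. Jacod and M. Reiß (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42, 1131–1144.
7. J. Jacod and M. Rosenbaum (2013). Quarticity and other functionals of volatility: efficient estimation. *Ann. Statist.* 41, 1462–1484.
8. J. Jacod and V. Todorov (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. *Ann. Statist.* 42, 1029–1069.
9. J. Li and Y. Liu (2021). Efficient estimation of integrated volatility functionals under general volatility dynamics. *Econometric Theory* 37, 664–707.
10. Yi Liu (2026). Volatility of volatility and leverage under infinite-variation jumps: a square-root law. arXiv:2612.00542.
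11. C. Mancini (2009). Non-parametric threshold estimation for models with stochastic diffusion coefficient and jumps. *Scand. J. Statist.* 36, 270–296.
12. I. Olkin and J. W. Pratt (1958). Unbiased estimation of certain correlation coefficients. *Ann. Math. Statist.* 29, 201–211.
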